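# A short proof that the SgnQ test detects a small community

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small community can be invisible in the degrees of a network and still be detectable in polynomial time. Jin, Ke, Turner and Zhang (2023) showed that, in a degree-corrected block model, the Signed-Quadrilateral (SgnQ) test has full power whenever $|\tilde\lambda_1|/\sqrt{\lambda_1}\to\infty$. Their proof splits the statistic into 256 sums and relies on a long earlier analysis of these sums. We give a short, self-contained proof. A random colouring of the nodes with four colours turns the statistic into an average of traces of block matrices, and two second-moment computations then control all the noise terms together. The argument needs no condition on community sizes, and it allows any fixed number of communities and mixed memberships.

## 1 Introduction

Suppose we observe an undirected network on $n$ nodes and ask whether it contains a community of size $N\ll n$. The adjacency matrix $A$ is symmetric with zero diagonal, and its entries above the diagonal are independent with $\mathbb P(A_{ij}=1)=\Omega_{ij}$. In the *Degree-Corrected Block Model (DCBM)* of Karrer and Newman (2011),

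$$\Omega_{ij}=\theta_i\theta_j\,\pi_i'P\pi_j ,\qquad 1\le i,j\le n. \tag{1.1}$$

Here $\theta_i>0$ is a degree parameter, $\pi_i\in\mathbb R^K$ indicates the community of node $i$, and $P$ is a symmetric nonnegative $K\times K$ matrix. Letting $\pi_i$ be any probability vector gives the mixed-membership version. The null hypothesis is $K=1$.

The SgnQ test was introduced by Jin, Ke and Luo (2021), cited below as [JKL]. Put $V=\mathbf 1'A\mathbf 1$, $\hat\eta=A\mathbf 1/\sqrt V$ and $\widehat A=A-\hat\eta\hat\eta'$, and define

$$Q_n=\sum_{i_1,i_2,i_3,i_4\ \text{distinct}}\widehat A_{i_1i_2}\widehat A_{i_2i_3}\widehat A_{i_3i_4}\widehat A_{i_4i_1},\qquad \psi_n=\frac{Q_n-2(\|\hat\eta\|^2-1)^2}{\sqrt8\,(\|\hat\eta\|^2-1)^2}.$$

The level-$\kappa$ test rejects when $\psi_n\ge z_\kappa$, the upper $\kappa$-quantile of $N(0,1)$. The population versions of $V$, $\hat\eta$ and $\widehat A$ are

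$$v=\mathbf 1'\Omega\mathbf 1,\qquad \eta=\Omega\mathbf 1/\sqrt v,\qquad \widetilde\Omega=\Omega-\eta\eta'.$$

Let $\lambda_1$ and $\tilde\lambda_1$ be the eigenvalues of largest magnitude of $\Omega$ and $\widetilde\Omega$.

The main theorem of Jin, Ke, Turner and Zhang (2023), cited below as [JKTZ], is their Theorem 2.2. It says that the test has full power against a small community when $|\tilde\lambda_1|/\sqrt{\lambda_1}\to\infty$. This supplies the polynomial-time upper bound in their phase diagram.

Two things make the theorem hard. First, the restriction to distinct indices matters: in a sparse Erdős–Rényi graph, the trace of $(A-\Omega)^4$ has mean of order $n\lambda_1^2$, while $Q_n$ has order $\lambda_1^2$. Second, $\hat\eta$ is computed from the same edges that it is used to centre. Jin, Ke, Tang and Wang (2025, Section 2.2) explain why crude norm bounds are inadequate for plug-in errors of this kind.

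[JKL] handle balanced communities by writing $\widehat A$ as a sum of four matrices and estimating the means and variances of the resulting 256 sums. Appendix E of [JKTZ] redoes the sums that involve $\widetilde\Omega$ and imports the others from the supplement of [JKL]. We know of no other proof.

### 1.1 Results and contributions

We prove the expansion

$$Q_n=\operatorname{tr}(\widetilde\Omega^4)+O_P\Big(\sqrt{\lambda_1}\,\big(|\tilde\lambda_1|+\sqrt{\lambda_1}\big)^3\Big),$$

from which the power theorem follows in a few lines. The proof has three steps.

1. We write $\widehat A$ as noise plus a matrix of bounded rank. Apart from scalar coefficients, the low-rank part involves only one random vector, the normalized degree error $\zeta$.
2. We colour the nodes at random with four colours. The sum over distinct indices becomes an average of traces, in which the four noise blocks are independent. Each low-rank factor cuts the trace into paths.
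3. At the end of a path, $\zeta$ depends on the adjacent block and on no other block of that path. We absorb that block into $\zeta$. Every block, absorbed or not, then costs a factor $O(\sqrt{\lambda_1})$.

The proof uses only elementary linear algebra and the inequalities of Cauchy–Schwarz and Markov. It borrows no lemma from [JKL] or [JKTZ].

Several ingredients are known. Comparing $\widehat A$ with $\widetilde\Omega$ is the starting point of [JKL]. The orthogonality of signed cycles is used there and in Bubeck et al. (2016). Random colouring is the colour-coding device of Alon, Yuster and Zwick (1995), which Hopkins and Steurer (2017) applied to sums over self-avoiding walks. It is also a standard way to decouple (Bourgain and Tzafriri, 1987), and it appears as vertex partitioning in the work of Ahn, Medarametla and Potechin (2016) on graph matrices. Our contribution is to combine it with steps 1 and 3, which removes the case analysis of the plug-in error.

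**Notations.** We write $M'$ for the transpose, $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\circ$ for the entrywise product. The letter $C$ denotes a constant that depends only on the constants in the assumptions. $X_n=O_P(t_n)$ means that $X_n/t_n$ is tight. All model parameters may vary with $n$, except that $K$ is fixed.

## 2 Main results

Section 2.1 recalls the setting of [JKTZ] and isolates the one condition we need. Section 2.2 states the expansion and its consequences. All proofs are in the appendix.

### 2.1 The DCBM with a small community and a regularity condition

In the alternative of [JKTZ], the communities $\mathcal C_1$ and $\mathcal C_0$ have sizes $N\ll n$ and $n-N$, and

$$\|\theta\|_1=n,\qquad P=\begin{pmatrix}a&b\\ b&c\end{pmatrix},\qquad b=\frac{c(n-N)-aN}{n-2N}\ge0,\qquad a\ge c>0. \tag{2.1}$$

The entry $a$ corresponds to $\mathcal C_1$. The inequality $a\ge c$ is their standing assumption (see their Section 1.1 and the proof of their Lemma E.1). With $\theta_{\max,k}=\max_{i\in\mathcal C_k}\theta_i$, their regularity conditions are

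$$\frac{\sum_{\mathcal C_1}\theta_i}{\|\theta\|_1}\asymp\frac{\sum_{\mathcal C_1}\theta_i^2}{\|\theta\|^2}\asymp\frac Nn,\qquad a\theta_{\max,1}^2=O(1),\qquad cn\to\infty,\qquad c\theta_{\max,0}^2\log(n^2c)\to0. \tag{2.2}$$

We need less. Suppose $\Omega\neq0$ is symmetric with nonnegative entries, and that for a constant $C_0$ and a nonnegative vector $w$,

$$\operatorname{rank}(\Omega)\le K,\qquad \Omega_{ij}+\eta_i\eta_j\le w_iw_j\ \text{ for all } i,j,\qquad \max_iw_i\le C_0,\qquad \|w\|^2\le C_0\lambda_1. \tag{2.3}$$

**Lemma 2.1.** *Condition (2.3) holds in each of the following cases.*

*(a) $\Omega$ is positive semidefinite, has rank at most $K$, and has bounded diagonal entries. This includes the model (2.1)–(2.2).*

*(b) $\Omega$ has the form (1.1), with mixed memberships allowed, where $P$ has unit diagonal and both $\max_{k,l}P_{kl}$ and $\max_i\theta_i$ are bounded.*

Case (b) contains the setting of Appendix E of [JKTZ], where $\tilde\lambda_1$ may be negative. Neither case restricts the community sizes.

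### 2.2 The SgnQ test: expansion and power

**Theorem 2.1 (Expansion of the SgnQ statistic).** *Suppose (2.3) holds and $\lambda_1\to\infty$. Then $\psi_n$ is well defined with probability tending to $1$, and*

$$Q_n=\operatorname{tr}(\widetilde\Omega^4)+O_P\Big(\sqrt{\lambda_1}\,\big(|\tilde\lambda_1|+\sqrt{\lambda_1}\big)^3\Big),\qquad \|\hat\eta\|=\|\eta\|+O_P(1).$$

**Theorem 2.2 (Power of the SgnQ test).** *Suppose (2.3) holds and $|\tilde\lambda_1|/\sqrt{\lambda_1}\to\infty$. Then $\mathbb P(\psi_n\ge t_n)\to1$ for every sequence $t_n=o(\tilde\lambda_1^4/\lambda_1^2)$. In particular, for each $\kappa\in(0,1)$, the power of the level-$\kappa$ SgnQ test tends to $1$.*

By Lemma 2.1(a), this contains Theorem 2.2 of [JKTZ]. It holds along every sequence of models satisfying the assumptions, so it also controls the worst-case power over a class in which they hold uniformly.

Since $\Omega-\widetilde\Omega$ has rank one, $|\tilde\lambda_1|$ is at least the second singular value $|\lambda_2|$ of $\Omega$. So Lemma 2.1(b) also recovers the result of [JKL] that SgnQ has full power when $|\lambda_2|/\sqrt{\lambda_1}\to\infty$, without their balance conditions.

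The first corollary below is Corollary 2.1 of [JKTZ]. The second shows that the same expansion controls the type I error.

**Corollary 2.1.** *Suppose (2.1)–(2.2) hold and $\max_i\theta_i\le C\min_i\theta_i$. Then $\lambda_1\asymp cn$ and $|\tilde\lambda_1|\asymp N(a-c)$. Hence the test has power tending to $1$ if $N(a-c)/\sqrt{cn}\to\infty$.*

**Corollary 2.2.** *Under the null $\Omega=\alpha\theta\theta'$, with $\|\theta\|_1=n$, $n\alpha\to\infty$ and $\alpha\max_i\theta_i^2=O(1)$, we have $\psi_n=O_P(1)$. Hence, against any alternative as in Theorem 2.2, the test $\{\psi_n\ge t_n\}$ has both error probabilities tending to $0$ if $t_n\to\infty$ slowly enough.*

**Discussions.** The argument is short because it bounds the noise terms in probability and never computes their means or variances. For the same reason, it does not yield the $N(0,1)$ null limit of [JKL] or the moment estimates in Theorem E.1 of [JKTZ]. Neither is needed for the power theorem or for the corollaries. The lower bounds in [JKTZ] are separate results, which we do not revisit.

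# Appendix

## A Proof of Lemma 2.1 (The regularity condition)

(a) The Cauchy–Schwarz inequality for the form $x'\Omega y$ gives $\Omega_{ij}\le\sqrt{\Omega_{ii}\Omega_{jj}}$ and $\eta_i^2=(\Omega\mathbf 1)_i^2/v\le\Omega_{ii}$. Take $w_i=\sqrt{2\Omega_{ii}}$. Then $\|w\|^2=2\operatorname{tr}\Omega\le2K\lambda_1$, and (2.3) follows.

In the model (2.1),

$$c-b=\frac{(a-c)N}{n-2N}\ge0. \tag{A.1}$$

So $b^2\le ac$, and $\Omega$ is positive semidefinite. Its diagonal is bounded by (2.2).

(b) We have $\Omega_{ij}\le C\theta_i\theta_j$. The vector $h=\sum_i\theta_i\pi_i$ is nonnegative and its entries sum to $\|\theta\|_1$, so $v=h'Ph\ge\|h\|^2\ge\|\theta\|_1^2/K$. Hence $\eta_i\le C\theta_i$. Also $\pi_i'P\pi_i\ge\|\pi_i\|^2\ge1/K$, so $K\lambda_1\ge\operatorname{tr}\Omega\ge\|\theta\|^2/K$. Take $w=C\theta$. ∎

## B Proof of Theorem 2.1 (Expansion of the SgnQ statistic)

### B.1 Setup and results

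Write $\lambda=\lambda_1=\|\Omega\|$ and $\mu=|\tilde\lambda_1|=\|\widetilde\Omega\|$. We may assume $\lambda\ge1$. Condition (2.3) gives

$$\Omega_{ij}\le C,\qquad \|\eta\|^2+\operatorname{tr}\Omega\le C\lambda,\qquad \lambda^2\le\|\Omega\|_F^2\le Cv. \tag{B.1}$$

It also gives $|\widetilde\Omega_{ij}|\le w_iw_j$, so every row of $\widetilde\Omega$ has norm at most $C\sqrt\lambda$.

Define

$$Z=A-\Omega,\qquad \zeta=Z\mathbf 1/\sqrt v,\qquad \Delta=\eta\eta'-\hat\eta\hat\eta',$$

so that $\widehat A=Z+\widetilde\Omega+\Delta$. The entries of $Z$ above the diagonal are independent and centred, and its diagonal is deterministic. Call a matrix *elementary* if it equals $xy'$, where each of $x,y$ is either $\zeta$ or a deterministic unit vector.

Introduce the multilinear form

$$q(M_1,M_2,M_3,M_4)=\sum_{i_1,i_2,i_3,i_4\ \text{distinct}}M_1(i_1,i_2)M_2(i_2,i_3)M_3(i_3,i_4)M_4(i_4,i_1),$$

and abbreviate $q(M)=q(M,M,M,M)$. Thus $Q_n=q(\widehat A)$.

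**Lemma B.1 (Centring error).** *With probability tending to $1$, $\psi_n$ is well defined. Moreover, $\mathbb E\|\zeta\|^2\le C$ and $\|\hat\eta\|=\|\eta\|+O_P(1)$. The matrix $\Delta$ is a linear combination of four elementary matrices with coefficients $O_P(\sqrt\lambda)$. In particular, $\|\Delta\|_F=O_P(\sqrt\lambda)$.*

**Lemma B.2 (Signal term).** *For any matrices, $|q(M_1,\dots,M_4)|\le\prod_t\|M_t\|_F$. If $M$ is symmetric and its rows have norm at most $m$, then $|q(M)-\operatorname{tr}M^4|\le6m\|M\|_F^3$.*

**Lemma B.3 (Noise terms).** *Suppose $k\ge1$ of the matrices $M_1,\dots,M_4$ equal $Z$ and the others are elementary. Then $q(M_1,\dots,M_4)=O_P(\lambda^{k/2})$.*

*Proof of Theorem 2.1.* Put $L=\widetilde\Omega+\Delta$ and $\tau=\mu+\sqrt\lambda$. By the spectral theorem and Lemma B.1, $L$ is a linear combination of boundedly many elementary matrices, with coefficients $O_P(\tau)$. The coefficients are random, but they factor out of $q$ by multilinearity. So by Lemma B.3, each term of $q(Z+L)$ with exactly $k\ge1$ factors $Z$ is $O_P(\lambda^{k/2}\tau^{4-k})$, which is $O_P(\sqrt\lambda\,\tau^3)$. Hence

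$$Q_n=q(L)+O_P(\sqrt\lambda\,\tau^3).$$

Since $\|\widetilde\Omega\|_F\le C\mu$ and $\|\Delta\|_F=O_P(\sqrt\lambda)$, Lemma B.2 gives

$$q(L)=q(\widetilde\Omega)+O_P(\sqrt\lambda\,\tau^3),\qquad q(\widetilde\Omega)=\operatorname{tr}(\widetilde\Omega^4)+O(\sqrt\lambda\,\mu^3).$$

The remaining claims are in Lemma B.1. ∎

### B.2 Preliminary bounds

Let $u=\Omega\mathbf 1$, so that $\sum_iu_i=v$ and $\|u\|^2=v\|\eta\|^2$. For $i\ne j$ we have $\mathbb EZ_{ij}^4\le\mathbb EZ_{ij}^2\le\Omega_{ij}$, and on the diagonal $Z_{ii}^2\le C\Omega_{ii}$. The entries in one row of $Z$ are orthogonal in $L^2$, so

$$\mathbb E\Big(\sum_{l\in J}Z_{il}\Big)^2\le Cu_i\qquad\text{for every node $i$ and every set of nodes $J$.} \tag{B.2}$$

*Proof of Lemma B.1.* Since $\max_iu_i\ge\lambda\to\infty$, Chebyshev's inequality shows that some node has degree at least $2$ with probability tending to $1$. On this event $V>0$ and $\|\hat\eta\|^2=\sum_i(A\mathbf 1)_i^2/\sum_i(A\mathbf 1)_i>1$, so $\psi_n$ is well defined.

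Summing (B.2) over $i$ gives $\mathbb E\|\zeta\|^2\le C$. By (B.1),

$$\mathbb E(V-v)^2\le(\operatorname{tr}\Omega)^2+2v\le Cv,$$

and therefore $\rho:=v/V=1+O_P(v^{-1/2})=1+O_P(1/\lambda)$. Now $\hat\eta=\sqrt\rho\,(\eta+\zeta)$, so

$$\Delta=(1-\rho)\eta\eta'-\rho\,(\eta\zeta'+\zeta\eta'+\zeta\zeta').$$

The claims follow, because $\eta$ is a deterministic unit vector times $\|\eta\|\le C\sqrt\lambda$. ∎

*Proof of Lemma B.2.* Let $|M|$ denote the entrywise absolute value. Then

$$|q(M_1,\dots,M_4)|\le\operatorname{tr}(|M_1||M_2||M_3||M_4|)\le\prod_t\|M_t\|_F.$$

The difference $\operatorname{tr}M^4-q(M)$ is the sum over tuples in which two indices coincide. Each of the four coincidences between adjacent indices contributes at most $m\operatorname{tr}(|M|^3)\le m\|M\|_F^3$ in absolute value. Each of the two between opposite indices contributes at most $\sum_i(\sum_jM_{ij}^2)^2\le m\|M\|_F^3$. ∎

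### B.3 Proof of Lemma B.3

**Colouring.** Give the nodes independent uniform colours $\chi(i)\in\{1,2,3,4\}$, independently of $A$, and read colours modulo $4$. Let $D_t$ be the diagonal matrix with entries $1\{\chi(i)=t\}$. The event that $\chi(i_t)=t$ for all $t$ has probability $4^{-4}$ if $i_1,\dots,i_4$ are distinct, and probability $0$ otherwise. Hence

$$q(M_1,\dots,M_4)=4^4\,\mathbb E_\chi T_\chi,\qquad T_\chi=\operatorname{tr}(D_1M_1D_2M_2D_3M_3D_4M_4).$$

Let $R=1+\|\zeta\|$, which is $O_P(1)$ and does not depend on $\chi$. It suffices to show, for every fixed colouring, that

$$\mathbb E\big[R^{-4}|T_\chi|\big]\le C\lambda^{k/2}. \tag{B.3}$$

Indeed, averaging over $\chi$ then gives $\mathbb E[R^{-4}|q|]\le C\lambda^{k/2}$, and Markov's inequality proves the lemma.

Fix $\chi$ from now on, and put $Z_t=D_tZD_{t+1}$. The blocks $Z_1,\dots,Z_4$ use disjoint sets of node pairs and no diagonal entry of $Z$. So they are independent, and each has independent centred entries.

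**First moment computation: independent blocks.** For deterministic vectors $x,y$ and $1\le r\le3$,

$$\mathbb E\,(x'Z_s\cdots Z_{s+r-1}y)^2\le\lambda^r\|x\|^2\|y\|^2,\qquad \mathbb E\big(\operatorname{tr}Z_1Z_2Z_3Z_4\big)^2\le K\lambda^4. \tag{B.4}$$

To see this, expand either expression. Each monomial takes one entry from each block involved, and different index tuples give different sets of entries. The monomials are therefore orthogonal. So the first expectation is at most

$$(x\circ x)'\,\Omega^r\,(y\circ y)\le\lambda^r\|x\circ x\|\,\|y\circ y\|\le\lambda^r\|x\|^2\|y\|^2,$$

and the second is at most $\operatorname{tr}\Omega^4\le K\lambda^4$. The first bound also holds for an empty product ($r=0$), by Cauchy–Schwarz.

**Second moment computation: one block applied to $\zeta$.** For colours $s\neq t$,

$$\mathbb E\|D_tZD_s\zeta\|^2\le C\lambda. \tag{B.5}$$

Fix a node $j$ of colour $t$ and put $Y_i=\sum_{l\ne j}Z_{il}$. Then

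$$\sqrt v\,(ZD_s\zeta)_j=\sum_{i:\chi(i)=s}Z_{ij}^2+\sum_{i:\chi(i)=s}Z_{ij}Y_i .$$

The first sum has second moment at most $u_j^2+u_j$. In the second sum $i\ne j$, so the $Y_i$ involve no pair containing $j$ and are jointly independent of the $Z_{ij}$. By (B.2), its second moment is at most $C\sum_i\Omega_{ij}u_i$. Summing over $j$ and dividing by $v$ gives the bound $C(\|u\|^2+v)/v=C(\|\eta\|^2+1)\le C\lambda$.

**Paths.** A *path of length* $r\in\{1,2,3\}$ is a quantity $F=x'Z_s\cdots Z_{s+r-1}y$, where each of $x,y$ is either $\zeta$ or a deterministic unit vector. We claim that

$$\mathbb E|F|\le C\lambda^{r/2},\qquad\text{and}\qquad \mathbb E(F/R)^2\le C\lambda\ \text{ if } r=1. \tag{B.6}$$

Rotating the colours, we may take $s=1$. If $x=\zeta$, absorb the first block by setting $\tilde x=Z_1'\zeta$; otherwise set $\tilde x=x$. Next, if $y=\zeta$ and $Z_r$ has not been absorbed, absorb it by setting $\tilde y=Z_r\zeta$; otherwise set $\tilde y=y$. Then $F=\tilde x'B\tilde y$, where $B$ is the product of the $r_0$ remaining blocks.

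These blocks are independent of $(\tilde x,\tilde y)$, for the following reasons.

- The vector $Z_1'\zeta=D_2ZD_1\zeta$ depends only on pairs that contain a node of colour $1$. Since $r\le3$, the blocks $Z_2,\dots,Z_r$ use no such pair.
- Likewise, $Z_r\zeta$ depends only on pairs that contain a node of colour $r+1$, and $Z_1,\dots,Z_{r-1}$ use no such pair.
- A copy of $\zeta$ absorbs nothing only when $r=1$ and $x=y=\zeta$. In that case no block remains.

We may thus apply (B.4) conditionally on $(\tilde x,\tilde y)$, and obtain

$$\mathbb E|F|\le\lambda^{r_0/2}\,\mathbb E\big[\|\tilde x\|\|\tilde y\|\big]\le\lambda^{r_0/2}\big(\mathbb E\|\tilde x\|^2\,\mathbb E\|\tilde y\|^2\big)^{1/2}.$$

An end that absorbed a block has mean squared norm at most $C\lambda$, by (B.5). Any other end has mean squared norm at most $C$. As $r-r_0$ blocks were absorbed, $\mathbb E|F|\le C\lambda^{r/2}$.

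Now let $r=1$. If $x$ and $y$ are deterministic, the second bound in (B.6) follows from (B.4). Otherwise $|F|$ is at most $R\|Z_1'\zeta\|$ or $R\|Z_1\zeta\|$, and it follows from (B.5).

**Conclusion.** If $k=4$, then (B.3) follows from (B.4).

If $k\le3$, each elementary factor cuts the trace, so $T_\chi$ is a product of $4-k$ scalars. Each maximal cyclic run of $Z$'s contributes a path of that length. Each of the other scalars has the form $x'D_ty$, and is at most $R^2$ in absolute value. There are two possibilities.

- There is a single run. Then $|T_\chi|\le R^4|F|$ for a path $F$ of length $k$.
- There are two runs. Then both have length $1$, $k=2$, and $|T_\chi|=R^2\,|F_1/R|\,|F_2/R|$.

In the first case (B.3) follows from the first bound in (B.6). In the second it follows from the second bound and Cauchy–Schwarz. ∎

## C Proof of Theorem 2.2 (Power of the SgnQ test) and Corollaries 2.1–2.2

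*Proof of Theorem 2.2.* By (2.3), $\mu\le\lambda+\|\eta\|^2\le C\lambda$. So $\mu/\sqrt\lambda\to\infty$ forces $\lambda\to\infty$, and Theorem 2.1 applies. Its error term is $o_P(\mu^4)$, and $\operatorname{tr}(\widetilde\Omega^4)\ge\mu^4$. Hence $Q_n\ge\mu^4/2$ with probability tending to $1$. Also $(\|\hat\eta\|^2-1)^2=O_P(\lambda^2)$.

Thus for every $\epsilon>0$ there is $\delta>0$ such that, for all large $n$, with probability at least $1-\epsilon$,

$$\psi_n=\frac{Q_n}{\sqrt8\,(\|\hat\eta\|^2-1)^2}-\frac1{\sqrt2}\ \ge\ \delta\,\frac{\mu^4}{\lambda^2}-1 .$$

The right side eventually exceeds $t_n$. ∎

*Proof of Corollary 2.1.* Here $\theta_i\asymp1$, so the sums $s_k=\sum_{i\in\mathcal C_k}\theta_i$ satisfy $s_1\asymp N$ and $s_0\asymp n$. Since $b\ge0$, we have $aN\le cn$. Hence

$$cs_0^2/n\le v/n\le\lambda\le\operatorname{tr}\Omega\le C(aN+cn)\le Ccn,$$

which shows $\lambda\asymp cn$ and $v\asymp cn^2$.

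Let $y_i=s_0\theta_i$ on $\mathcal C_1$ and $y_i=-s_1\theta_i$ on $\mathcal C_0$. Using $v=as_1^2+2bs_0s_1+cs_0^2$ and comparing entries gives

$$\widetilde\Omega=\frac{ac-b^2}{v}\,yy',$$

an identity that also appears as Lemma E.2 of [JKTZ]. We have $\|y\|^2\asymp n^2N$. By (A.1), $0\le c-b\le a-c$ for large $n$, so

$$ac-b^2=c(a-c)+(c+b)(c-b)\asymp c(a-c).$$

Therefore $\mu\asymp N(a-c)$, and Theorem 2.2 applies. ∎

*Proof of Corollary 2.2.* Lemma 2.1(a) applies. Here $\eta=\sqrt\alpha\,\theta$, $\widetilde\Omega=0$, and $\|\eta\|^2=\lambda\ge n\alpha\to\infty$. Theorem 2.1 gives $Q_n=O_P(\lambda^2)$ and $\|\hat\eta\|^2-1=(1+o_P(1))\lambda$. So $\psi_n=O_P(1)$, and the type I error tends to $0$ whenever $t_n\to\infty$. By Theorem 2.2, the type II error tends to $0$ if also $t_n=o(\tilde\lambda_1^4/\lambda_1^2)$, with the eigenvalues computed under the alternative. ∎

## References

Ahn, K., Medarametla, D. and Potechin, A. (2016). Graph matrices: norm bounds and applications. arXiv:1604.03423.

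Alon, N., Yuster, R. and Zwick, U. (1995). Color-coding. *Journal of the ACM* 42, 844–856.

Bourgain, J. and Tzafriri, L. (1987). Invertibility of "large" submatrices with applications to the geometry of Banach spaces and harmonic analysis. *Israel Journal of Mathematics* 57, 137–224.

Bubeck, S., Ding, J., Eldan, R. and Rácz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. *Random Structures & Algorithms* 49, 503–532.

Hopkins, S. B. and Steurer, D. (2017). Efficient Bayesian estimation from few samples: community detection and related problems. *FOCS 2017*.

[JKL] Jin, J., Ke, Z. T. and Luo, S. (2021). Optimal adaptivity of signed-polygon statistics for network testing. *Annals of Statistics* 49, 3408–3433. arXiv:1904.09532.

Jin, J., Ke, Z. T., Tang, J. and Wang, J. (2025). Network goodness-of-fit for the block-model family. arXiv:2502.08609.

[JKTZ] Jin, J., Ke, Z. T., Turner, P. and Zhang, A. R. (2023). Phase transition for detecting a small community in a large network. *ICLR 2023*. arXiv:2303.05024.

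Karrer, B. and Newman, M. E. J. (2011). Stochastic blockmodels and community structure in networks. *Physical Review E* 83, 016107.
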